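\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Terminating spiral turbulence in excitable media with signals of
arbitrarily small amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many low-amplitude schemes remove spiral turbulence in simulations of
excitable media, but they do not tell us how weak a signal can be if it must
succeed from every state. We prove that, for the FitzHugh-Nagumo model in two
and three dimensions, the required amplitude tends to zero in the limit of slow
recovery. The medium may be any simply connected region with a gently curved
boundary, and it may span very many wavelengths. In a medium of arbitrary
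topology, where waves can be anchored to non-conducting obstacles, the same
holds if one brief pulse is allowed at one prescribed site. The proof combines
global, spatially extended and local control. In simply connected media the
signal can also be drawn at random, with no knowledge of the state.
\end{abstract}
\maketitle

\section{Introduction}

An excitable medium has a stable resting state, fires when it is pushed past a
threshold, and must recover before it can fire again. In two or three
dimensions a broken excitation front curls into a spiral or scroll wave, and a
collection of such waves can keep the medium active indefinitely. In the heart
this activity underlies fibrillation, and the strong shocks used to stop it are
painful and harmful.

Sinha and Sridhar~\cite{review} sorted the proposed gentler methods into
\emph{global}, \emph{non-global spatially extended} and \emph{local} schemes.
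They closed by asking for a weak or local method that is also robust, pointing
out that control waves can break, especially at obstacles, and restart the
turbulence. The methods they survey include weak global
forcing~\cite{Osipov,Alonso} and suprathreshold stimulation on a mesh or an
array~\cite{mesh,array}.

Much has been learned since from simulation and experiment. A uniform
subthreshold current ends chaos in ionic models, provided it exceeds a minimum
strength~\cite{subthr}. Spirals and scrolls can be expelled by resonant
forcing~\cite{Morgan,Roshan} or subthreshold illumination~\cite{Hussaini},
dragged by spots of light~\cite{drag}, or annihilated by stimuli that connect
their cores~\cite{DeTal}. Trains of weak field pulses defibrillate real
tissue~\cite{Luther}, and numerical optimization of the signal for a given
initial state lowers the energy much further~\cite{Garzon}. These studies do
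not give a guarantee for all states. On the rigorous side, small data
decay~\cite{Rauch} and small media become spatially uniform~\cite{CHS}. There
are also theorems on local feedback stabilization~\cite{Breiten}, on local
controllability of a cable by a moving actuator~\cite{Kunisch}, and on output
tracking by high-gain feedback~\cite{Berger}. We know of no theorem that brings
arbitrary activity in a large medium to rest under a small bound on the signal.

This paper proves such a theorem, with a bound that can be made arbitrarily
small while the excitation threshold stays fixed. The mechanism uses the
\emph{stall value} of the recovery variable, at which a front neither advances
nor retreats~\cite{Fife,Tyson}. Near this value a weak signal decides which way
a front moves. The recovery variable passes through it in the core of a spiral.
From one core we extract an excited droplet and a resting droplet, and we use
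them to bring the whole medium to the stall value. A weak uniform pulse then
removes all excitation. If no core ever appears, a topological argument
finishes the task.

Section~\ref{s:model} gives the model and the result.
Sections~\ref{s:global}, \ref{s:mesh} and~\ref{s:local} treat the global,
spatially extended and local parts of the control.
Section~\ref{s:proof} assembles them, and the last section discusses merits
and drawbacks.

\section{Model of the Excitable Medium}\label{s:model}

We study the FitzHugh-Nagumo kinetics of Ref.~\cite{review}, with diffusion and
an additive control $A(x,t)$:
\[
e_t=\Delta e+e(1-e)(e-b)-g+A,\qquad g_t=\ep(ke-g).
\]
We assume $0<b<1/2$ and $k>(1-b)^2/4$, so that fronts invade resting tissue and
the kinetics has only one equilibrium. Put $s^2=(1-b+b^2)/3$ and
$e=(1+b)/3+su$. An affine change of $g$, and rescaling of $x,t,A,k,\ep$ by
factors that depend only on $b$, give
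\begin{equation}\label{fhn}
\begin{aligned}
u_t&=\Delta u+F(u)-v+A, & F(u)&=2u(1-u^2),\\
v_t&=\ep\,G(u,v), & G(u,v)&=k(u-u_0)-(v-v_0).
\end{aligned}
\end{equation}
The resting state $(u_0,v_0)$ has $-1<u_0<-1/\sqrt3$ and $v_0=F(u_0)<0$.
The function $G(u,F(u))$ has the sign of $u-u_0$, and the stall value is $v=0$.
We call $I=A-v$ the \emph{bias}.

The medium is a smooth bounded connected domain $\Omega\subset\mathbb R^d$,
$d=2$ or $3$, with no-flux boundary conditions. Its holes are non-conducting
obstacles. We call $\Omega$ \emph{$\Lambda$-regular} if it has interior and
exterior tangent balls of radius $\Lambda$ at each boundary point. We write
$B_\rho(y)$ for the part of $\overline\Omega$ within distance $\rho$ of $y$.

Let $M'=k(M+1)+1$, where $M\ge2$ is so large that $F(M)+M'+M^2<0$ and
$M^2\ge M'+2M+3$. The rectangle $|u|\le M$, $|v|\le M'$ is then invariant
whenever $|A|\le M^2$. A \emph{state} is any continuous pair $(u,v)$ with values
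in this rectangle. Since $M$ can be as large as we like, all continuous initial
data are covered.

\begin{theorem}\label{main}
Fix $u_0$, $k$, $M$ and any amplitude $\alpha>0$. There are positive constants
$\ep_0,\Lambda,\ell,C$ such that the following holds for all $0<\ep<\ep_0$, all
$\Lambda$-regular $\Omega$ of volume $|\Omega|\le\exp(\ep^{-1/2})$, and all
initial states.

(i) If $\Omega$ is simply connected, there is a control with $|A|\le\alpha$,
vanishing for $t>C\ep^{-1}(|\Omega|^2+\log\ep^{-1})$, under which
$(u,v)\to(u_0,v_0)$ uniformly as $t\to\infty$.

(ii) For any topology, and any point $x_e\in\Omega$ at distance at least $2\ell$
from $\partial\Omega$, the same is true if we allow $|A|\le M^2$ in
$B_\ell(x_e)$ during one time interval of length $1$.
\end{theorem}

An action potential has spatial length of order $1/\ep$. For small $\ep$ the
theorem applies to $\Omega=\ep^{-1}\Omega_0$ with any fixed smooth $\Omega_0$,
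and also to far larger media. The control depends on the initial state. In
case~(i) this dependence can be removed.

\begin{corollary}\label{cor}
In case (i) there is a random signal with $|A|\le\alpha$, independent of the
initial state, with the following property. For every initial state, if the
signal is switched off at time $t$, the medium returns to rest with probability
at least $1-C'e^{-\gamma t}$. The constants $C',\gamma>0$ may depend on
$\Omega$ and $\ep$, but not on the state.
\end{corollary}

\paragraph*{Conventions.}
Fix $u_*\in(u_0,-1/\sqrt3)$ and put $v_*=F(u_*)$ and $\mu=(v_0-v_*)/4>0$.
There is $c_0>0$ such that
\begin{equation}\label{signs}
G\ge c_0\ \ (u\ge0,\ v\le c_0),\qquad
G\le-c_0\ \ (u\le u_0,\ v\ge-c_0),\qquad
G(u,F(u))\ge c_0\ \ (0\le u\le M).
\end{equation}
We fix $a\le\alpha/12$, small in terms of $u_0,k,M$, and set
\[
r=8M^2/a,\qquad \ell=10r,\qquad c=a/(4M^2).
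\]
Further lengths and times are chosen below. The parameters $\Lambda$ and $\ep$
are chosen last. Every statement is meant for sufficiently large $\Lambda$ and
sufficiently small $\ep$, and a \emph{bounded} time is one independent of
$\Omega$ and $\ep$.

We use the comparison principle and local parabolic
estimates~\cite{Lieberman}. For $t\ge1$ they bound $\nabla u$ and its H\"older
norm, uniformly in $a$, $\ep$, $\Omega$ and the control. Since $v$ need not be
differentiable, we introduce $h$ by $h_t=\ep G(u,h)$, $h(\cdot,1)=0$. Then
\begin{equation}\label{h}
|h|\le M',\qquad |\nabla h|\le C,\qquad |v-h|\le Ce^{-\ep t}.
\end{equation}
We apply no control before $t_0=\ep^{-1}\log\ep^{-1}$, and after that time
$|v-h|\le C\ep$. Over a bounded time, $v$, $h$ and $\nabla h$ change by $O(\ep)$.

For fixed $\rho$ and large $\Lambda$, the set $B_\rho(y)$ is a ball or is close
to a ball cut by a half-space. So if $|\nabla f|\le C$ and $\delta>0$, then
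\begin{equation}\label{poinc}
\osc_{B_\rho(y)}f\le\delta/2+C_{\rho,\delta}\int_{B_{2\rho}(y)}|\nabla f| ,
\end{equation}
where $\osc=\sup-\inf$. To see this, replace two values of $f$ by averages over
small nearby balls in a convex subset of $B_{2\rho}(y)$, and compare the
averages along parallel segments.

\section{Global Control}\label{s:global}

\subsection{States from which the medium returns to rest}

Call a state \emph{quiet} if $u<u_*$, $v>v_0-\mu$ and
$\sup_y\osc_{B_\ell(y)}v<2a$. Our aim is to reach such a state. The next lemma
also shows that our weak signals cannot excite a resting medium.

\begin{lemma}\label{quiet}
Suppose the state is quiet at a time $t_1\ge t_0$, and $|A|\le12a$ afterwards.
Then $u<u_*$ for all $t\ge t_1$. If $A$ eventually vanishes, then
$(u,v)\to(u_0,v_0)$ uniformly.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $a$. Let $\lambda=-F'(u_*)>0$, so that
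$F'\le-\lambda$ below $u_*$. Fix $y$ and put
$\phi=\exp(-\sqrt{\lambda/2}\,|x-y|)$. Define $\bar u(t)<u_*$ and $\bar v(t)$ by
\[
F(\bar u)=\bar v,\qquad \bar v_t=\ep G(\bar u,\bar v),\qquad
\bar v(t_1)=v(y,t_1).
\]
Then $\bar v$ moves monotonically towards $v_0$, so $\bar v>v_0-\mu$ and
$|\bar u_t|\le C\ep$. Put $p=u-\bar u$, $q=v-\bar v$ and
$\mathcal E=\int\phi^2(\ep kp^2+q^2)$. Quietness gives
$\mathcal E(t_1)\le Ca^2$.

In $\mathcal E'$ the terms containing $pq$ cancel, and
$\int\phi^2p\Delta p\le\int|\nabla\phi|^2p^2$. As long as $u\le u_*$ everywhere,
\[
\tfrac12\mathcal E'\le\ep k\int\phi^2\Big(-\frac\lambda2p^2+p(A-\bar u_t)\Big)
-\ep\int\phi^2q^2\le-\ep\mathcal E+C\ep\|A-\bar u_t\|_\infty^2 .
\]
Hence $\mathcal E\le Ca^2$. By (\ref{h}), $|q(y)|\ge\mu$ would force
$\mathcal E\ge\mu^{d+2}/C$, which is impossible for small $a$. So $v>v_0-2\mu$
everywhere, and $F(u_*)-v+A<0$. The constant $u_*$ is thus a strict
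supersolution, and $u$ never reaches it.

Once $A=0$, the same computation with $(\bar u,\bar v)=(u_0,v_0)$ gives
$\mathcal E'\le-2\ep\mathcal E$. The gradient bound on $u$ and (\ref{h}) make
the convergence uniform.
\end{proof}

\subsection{Smoothing the recovery variable with a weak uniform signal}

Sharp variations of $v$ can pin a front too strongly for a weak signal to move
it. We show that a weak, spatially uniform signal removes them, although $v$
does not diffuse. The proof makes two classical ideas local and quantitative.
Typical orbits of an order-preserving flow settle in stable
states~\cite{Hirsch}, and testing stability against the spatial derivatives of
a state rules out patterns~\cite{Casten,Matano}.

From a time $t_1\ge t_0$ on, divide time into \emph{steps} $j=1,2,\dots$.
Each step begins with a \emph{moving phase} of length $\ell/c$, in which $A$ is
prescribed with $|A|\le9a$. It ends with a \emph{window} of length $T$, in which
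\[
A=\theta_j+S_j(x),\qquad |\theta_j|\le a .
\]
The patterns $S_j$ are prescribed and smooth, with $|S_j|\le9a$. We call them
\emph{$n$-sparse} if the sum of $|\nabla S_j(x)|$ over any $n$ consecutive steps
is at most $1$, for every $x$. Put
\[
\phi=e^{-|x-y|/R},\qquad Y_R(y,t)=\int_\Omega\phi^2|\nabla h|^2,\qquad
H=\exp(3\ep^{-1/2}).
\]

\begin{proposition}\label{smooth}
Let $\rho\ge1$ and $\delta>0$. For every sufficiently large $R$ there are
$T\ge\ell/c$ and an even $n\ge4$ with the following property. If the patterns
are $n$-sparse, the $\theta_j$ can be chosen so that
\begin{equation}\label{sm}
Y_R(y,t)\le\delta,\qquad \osc_{B_\rho(y)}v(\cdot,t)\le\delta,\qquad
\ep\int_t^{t+1/\ep}\osc_{B_\rho(y)}u(\cdot,s)\,ds\le\delta
\end{equation}
for all $y$ and all $t\in[t_1+t_0,t_1+H]$. If $Y_R(\cdot,t_1)\le1/R$, then
(\ref{sm}) holds on all of $[t_1,t_1+H]$.
\end{proposition}

\begin{proof}
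Take the $\theta_j$ independent and uniform on $[-a,a]$. We show that (\ref{sm})
holds with positive probability. Constants $C$ may depend on $a$, but not on
$\rho,R,T,n,\Omega,\ep$. Assume $R\ge6\rho$, fix $y$, and define
\[
J(t)=\int\phi^2\,\nabla u\cdot\nabla h+R^{-1/2}\int_{B_{2\rho}(y)}|\nabla u|,
\qquad |J|\le CR^d .
\]

\emph{Step 1: the frozen equation.}
Condition on the past up to the start of a window, and count time from there.
Let $h_0$ be the value of $h$ at that moment. Let $w$ solve
\[
w_t=\Delta w+F(w)-h_0+S+\theta,\qquad w(0)=u(0),
\]
for all $t>0$. For fixed $T$, Gronwall's inequality and parabolic estimates show
that $u-w$ and $h-h_0$ tend to zero in $C^1$ on the window as $\ep\to0$,
uniformly in the state.

The derivative $m=\partial_\theta w$ solves $m_t=\Delta m+F'(w)m+1$ with
$m(0)=0$. So $m\ge1/C$ for $t\ge1$. Integration in $\theta$ gives
$\E\,m(x,t)\le M/a$. Let $\mathcal P(t,s)$ be the positivity-preserving
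propagator of $\Delta+F'(w)$. We have $w_t(t)=\mathcal P(t,s)w_t(s)$, and
$|w_t(s)|\le C$ for $s\ge1$. Also $m(t)=\int_0^t\mathcal P(t,s)1\,ds$.
Averaging over $s\in[1,t]$ therefore gives
\begin{equation}\label{wt}
|w_t|\le Cm/t,\qquad \E|w_t|\le C/t\qquad(t\ge2).
\end{equation}

\emph{Step 2: approximate stability.}
For $t\ge2$ let $V(x)$ be the mean of $m(x,\cdot)$ over $[t,t+\sqrt t]$. Then
$V\ge1/C$ and $\E V\le C$. Averaging the equation for $m$ over this interval
gives
\[
\Delta V+F'(w(t))V+1\le\eta V,\qquad
\eta=\frac{C\,m(t+\sqrt t)}{\sqrt t}+C\int_t^{t+\sqrt t}|w_t|\,ds .
\]
By (\ref{wt}), $\E\eta\le Ct^{-1/2}$. Multiply by $\psi^2/V$, integrate by parts
and use $\nabla V\cdot\nabla(\psi^2/V)\le|\nabla\psi|^2$. For every
$\psi\in H^1(\Omega)$ we obtain
\begin{equation}\label{stab}
\int\big(F'(w)\psi^2-|\nabla\psi|^2\big)\le\int\Big(\eta-\frac1V\Big)\psi^2 .
\end{equation}

\emph{Step 3: testing with the gradient.}
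Differentiate the equation for $w$ in $x_i$, multiply by $\phi^2\partial_iw$,
integrate, and sum over $i$. By the no-flux condition, the boundary integrand
$\frac12\partial_\nu|\nabla w|^2$ is, up to sign, the second fundamental form
evaluated on $\nabla w$. It is thus at most $|\nabla w|^2/\Lambda$. Using
(\ref{stab}) with $\psi=\phi\,\partial_iw$, and $|\nabla w|\le C$, we get
\[
\frac12\frac d{dt}\int\phi^2|\nabla w|^2+\int\phi^2\nabla w\cdot\nabla h_0
\le\int\phi^2|\nabla w|^2\Big(\frac1{R^2}-\frac1V+\eta\Big)
+C\int\phi^2|\nabla S|+\frac{CR^d}\Lambda .
\]
We spend half of the term $-1/V$ on each of the inequalities
\[
\frac1{R^2}-\frac1{2V}\le\frac V{2R^4},\qquad
R^{-1/2}|\nabla w|-\frac{|\nabla w|^2}{4V}\le\frac VR .
\]
The second is used on $B_{2\rho}(y)$, where $\phi^2\ge1/2$. After integration
the right sides have expectations at most $CR^{d-4}\le C/R$ and $C\rho^d/R$.

Now average over $t\in[2,T]$. The total derivative, and the part of the step
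outside this interval, contribute at most $CR^d/T$. The mean $\bar J_j$ of $J$
over step $j$ therefore satisfies
\begin{equation}\label{one}
\E[\bar J_j\mid\theta_1,\dots,\theta_{j-1}]\le\frac{C\rho^d}R
+C\int\phi^2|\nabla S_j|+CR^d\big(T^{-1/2}+\Lambda^{-1}\big)+o(1)
\end{equation}
as $\ep\to0$. Take $\sqrt T$, $\Lambda$ and $n$ all at least $R^{d+1}$.

\emph{Step 4: summing over steps.}
Let $T'=T+\ell/c$ and $\omega_{ij}=\ep T'e^{-2\ep T'(i-j)}$ for $j\le i$. For
small $\ep$,
\[
\sum_j\omega_{ij}\le1,\qquad \sum_j\omega_{ij}^2\le\ep T',\qquad
\sum_j\omega_{ij}|\nabla S_j|\le1/n .
\]
By the Azuma-Hoeffding inequality, a sum of martingale differences bounded by
$\kappa_j$ exceeds $s$ with probability at most $\exp(-s^2/2\sum\kappa_j^2)$.
With (\ref{one}) and $s=1/R$, this gives
$\sum_j\omega_{ij}\bar J_j\le C\rho^d/R$, except with probability
$\exp(-c'/\ep)$. Here $c'>0$ does not depend on $\ep$ or $\Omega$.

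We require this bound for all $i\le2H$ and all $y$ in a unit net of $\Omega$.
These are at most $C\exp(4\ep^{-1/2})$ conditions, so they hold together with
probability tending to one. For such a choice of the $\theta_j$,
\[
\ep\int_{t_1}^te^{-2\ep(t-s)}J(s)\,ds\le C\rho^d/R
\qquad(t_1\le t\le t_1+2H).
\]
Since $\partial_tY_R=2\ep k\int\phi^2\nabla u\cdot\nabla h-2\ep Y_R$, it follows
that
\[
Y_R(y,t)+\frac{2\ep k}{\sqrt R}\int_{t_1}^te^{-2\ep(t-s)}
\int_{B_{2\rho}(y)}|\nabla u|\,ds
\le e^{-2\ep(t-t_1)}Y_R(y,t_1)+\frac{C\rho^d}R .
\]
As $Y_R\le CR^d$, the first term on the right is at most $1/R$ in both cases of
the proposition. Hence $Y_R\le C\rho^d/R$ and
$\ep\int_t^{t+1/\ep}\int_{B_{2\rho}(y)}|\nabla u|\le C\rho^d/\sqrt R$.
For large $R$, (\ref{h}) and (\ref{poinc}) give (\ref{sm}) on the net. Running
the argument with $\rho+1$ and $\delta/2$ gives it for every $y$.
\end{proof}

\section{Non-Global Spatially Extended Control}\label{s:mesh}

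The layout of this stage follows the mesh of Ref.~\cite{mesh} and the travelling
stimulus of Ref.~\cite{array}. Moving spots were used in Ref.~\cite{drag} to
drag spiral cores. Our spots are too weak to start a wave. They only carry
droplets that already exist.

\subsection{Carrying a droplet}

We use an explicit radial subsolution, in the spirit of Aronson and
Weinberger~\cite{AW}. Let $U(\xi)=1$ for $\xi\le0$. For $\xi>0$ let $U$ decrease
strictly according to
\[
(U')^2=(1-U^2)^2+a(1-U)
\]
until it reaches $-M$, and let $U=-M$ from there on. This happens at some
$\xi\le2\sqrt{(M+1)/a}\le r$. On the decreasing part, $|U'|\le M^2$ and
$U''+F(U)=-a/2$.

We say there is a \emph{positive seed} at $X$ if $u\ge U(|x-X|-r)$, and a
\emph{negative seed} if $u\le-U(|x-X|-r)$. In particular, $\pm u\ge1$ on
$B_{2r}(X)$ gives a seed of that sign.

\begin{lemma}\label{carry}
Let $X(t)\in\Omega$ stay at distance at least $\ell$ from $\partial\Omega$. Let
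$\varrho(t)\in[r,7\ell]$ start at $r$, with $|X'|+|\varrho'|\le c$. Suppose there
is initially a positive seed at $X$, and $I\ge a$ on $B_{\varrho(t)+r}(X(t))$.
Then $u\ge U(|x-X(t)|-\varrho(t))$ throughout. The mirror statement holds for
negative seeds and $I\le-a$.
\end{lemma}

\begin{proof}
Let $\psi=U(|x-X|-\varrho)$. Where $\psi>-M$, it is $C^{1,1}$ in $x$ and
\[
\psi_t-\Delta\psi-F(\psi)\le M^2c+\frac a2+\frac{2M^2}r=a\le I .
\]
Where $\psi=-M$ we have $\psi\le u$. Let $x\in\partial\Omega$ have outer normal
$\nu$. The exterior tangent ball at $x$ misses the ball of radius $\ell$ about
$X$, so $|x-X|^2+2\Lambda(x-X)\cdot\nu\ge2\Lambda\ell$. For $\Lambda\ge32\ell$
this gives $(x-X)\cdot\nu\ge0$ whenever $|x-X|\le8\ell$. Hence
$\partial_\nu\psi\le0$, and comparison applies. The mirror statement follows
because $F$ is odd.
\end{proof}

The lemma assumes nothing about the activity outside the ball.

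\subsection{Applying control over a mesh}

The \emph{nodes} are the vertices of those cubes of the lattice
$\ell\mathbb Z^d$ that contain a point of $\Omega$ farther than $5\ell$ from
$\partial\Omega$. For large $\Lambda$ these points form a connected set, so the
nodes and the lattice edges between them form a connected graph. Nodes are
farther than $3\ell$ from $\partial\Omega$, and every point of $\Omega$ is
within $6\ell$ of a node. The number of nodes is $K\le|\Omega|$. To each node
$z$ we attach the point $z'=z+\frac\ell2(1,\dots,1)$, which is at distance at
least $5r$ from every edge.

Let $0\le\chi\le1$ be smooth, equal to $1$ for $|x|\le2r$ and to $0$ for
$|x|\ge3r$, with $|\nabla\chi|,|\Delta\chi|\le1$. A positive or negative
\emph{spot} at $X$ is the signal $\pm9a\chi(x-X)$. Where spots of the same sign
overlap, we use the largest value of $\chi$.

Let $R_1,T_1,n$ be given by Proposition~\ref{smooth} for $\rho=10\ell$ and
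$\delta=a$. A \emph{loop} is an oriented simple cycle of $n$ nodes.

\begin{proposition}\label{mesh}
Suppose that at a time $t_1\ge t_0$ we have $Y_{R_1}(\cdot,t_1)\le1/R_1$.
Suppose also that there is a loop with $|v(z',t_1)|\le4a$ for all its nodes
$z$, with a positive seed at one node and a negative seed two nodes behind it.
Then a control with $|A|\le10a$ leads to a quiet state within a time $CK/\ep$.
\end{proposition}

\begin{proof}
\emph{The signal.}
Give each node a parent. On the loop it is the preceding node. Elsewhere it is
a neighbour that is closer to the loop in the graph. Label the nodes modulo $n$
so that each label is one more than that of the parent, with label $0$ at the
positive seed.

In the moving phase of step $j$, a positive spot moves at speed $c$ to each node
labelled $j$ from its parent. A negative spot does the same for each node
labelled $j-2$. During the window the spots stay where they are and form $S_j$.
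Spots of opposite sign use edges with no common vertex, so they never overlap.
Each node receives one spot of each sign in $n$ steps, so the patterns are
$n$-sparse. Choose the $\theta_j$ by Proposition~\ref{smooth}. Then
\begin{equation}\label{osc1}
\osc_{B_{10\ell}(y)}v\le a\qquad\text{for all $y$ and }t\in[t_1,t_1+H].
\end{equation}
Call a node \emph{served} during a time interval if every spot arriving there in
that interval brings a seed of its own sign.

\emph{A served node holds $v$ near the stall value.}
Suppose $z$ is served and $v(z')\ge4a$ throughout some interval. By
(\ref{osc1}), $I\le-a$ in $B_{10\ell}(z')$ outside the positive spots. Within
$n$ steps a negative seed arrives at $z$. During the following window,
Lemma~\ref{carry} applies along the segment from $z$ to $z'$, which stays at
least $5r$ from all other nodes. This puts a negative seed at $z'$. No spot
enters $B_{2r}(z')$, so the seed remains there for the rest of the interval.
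Then $u(z')\le-1$, and $v_t(z')\le-c_0\ep$ by (\ref{signs}).

The delay is at most $n+2$ steps, during which $v$ changes by $O(\ep)$. The case
$v(z')\le-4a$ is symmetric. So, while $z$ is served, $|v(z')|\le5a$ holds after
a time $C/\ep$. It holds from the start if initially $|v(z')|\le4a$.

\emph{The loop is always served.}
There is one spot of each sign on the loop, and both start with seeds. Suppose
they keep their seeds up to the end of some step. Then $|v(z')|\le5a$ for the
loop nodes up to that time. By (\ref{osc1}), $|v|\le7a$ within distance $\ell$
of the loop throughout the next step. Within $2r$ of the centre of either spot,
the bias therefore has the sign of the spot and size at least $9a-7a-a=a$. By
Lemma~\ref{carry} the seeds survive that step too.

\emph{Service spreads.}
Suppose $z$ is served from time $t$ on. From $t+C/\ep$ on we have $|v|\le6a$ in
$B_{10\ell}(z')$. The same bound on the bias shows that the spots then keep
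their seeds while they wait at $z$ and while they move to each child of $z$. So
the children are served from two steps later on. By induction, after a time
$CK/\ep<H$ all spots hold seeds and $|v|\le6a$ in all of $\Omega$.

\emph{The last pulse.}
At the end of a step, replace the signal by $A=-8a$ for a time $(n+7)\ell/c$.
During this time $|v|\le7a$, so $I\le-a$ everywhere. Every node is within $n$
edges of a negative seed. Apply Lemma~\ref{carry} for each node separately,
first moving along those edges and then increasing $\varrho$ to $7\ell$. At the
end $u\le-1$ in all of $\Omega$. Since $v$ has changed by only $O(\ep)$, the
state is quiet.
\end{proof}

\section{Local Control}\label{s:local}

It remains to obtain the two seeds. For $|\beta|\le-v_*$ the function $F+\beta$
has three simple zeros $\zeta_-(\beta)<\zeta_0(\beta)<\zeta_+(\beta)$. They
satisfy
\[
\zeta_0(0)=0,\qquad \zeta_0'\le-\tfrac12,\qquad \zeta_\pm'>0,\qquad
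\zeta_\pm(\beta)=\pm1+\beta/4+O(\beta^2).
\]
Part (b) of the next lemma says that a small extra bias turns a value attained
at one point into a lower bound on a large ball.

\begin{lemma}\label{local}
There are times $\sigma,\tau$ and radii $D'\ge D\ge7\ell$ such that the following
statements and their mirror images hold for all $y$, all $|\beta|\le-v_*$ and
all $t\ge t_0$.

(a) If $I\ge\beta$ on $B_D(y)\times[t-\sigma,t]$, then
$u(\cdot,t)\ge\zeta_-(\beta)-a^2$ on $B_{7\ell}(y)$. If also
$u(\cdot,t-\sigma)\ge\zeta_0(\beta)+a^2$ on $B_D(y)$, then
$u(\cdot,t)\ge\zeta_+(\beta)-a^2$ on $B_{7\ell}(y)$.

(b) Let two controlled solutions agree at time $t-\tau$, and let their biases
satisfy $I_1\le\beta$ and $I_2\ge\beta+a$ on $B_{D'}(y)\times[t-\tau,t]$. Then
$u_2(\cdot,t)\ge u_1(y,t)-a^2$ on $B_D(y)$.
\end{lemma}

\begin{proof}
First let the domain be $\mathbb R^d$, with the hypotheses holding everywhere.
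Comparison with $Z'=F(Z)+\beta$ gives (a) with error $a^2/2$, for a time $\sigma$
independent of $\beta$.

For (b), count time from $t-\tau$. Let $w^\theta$ solve
$w_t=\Delta w+F(w)+\theta$ with the common initial value. Each $\partial_iw$
solves the homogeneous linearized equation. The argument for (\ref{wt})
therefore gives $|\nabla w^\theta|\le C\partial_\theta w^\theta/\tau$ at time
$\tau\ge2$. If $|x-y|\le D$ and $\tau\ge CD/a$, it follows that
$w^{\beta+sa}(y+s(x-y),\tau)$ is nondecreasing in $s\in[0,1]$. Hence
$u_2(x)\ge w^{\beta+a}(x)\ge w^\beta(y)\ge u_1(y)$.

Now fix this $\sigma$ and suppose that (a) fails along a sequence with
$D,\Lambda\to\infty$. Translate $(y,t)$ to the origin. Along a subsequence the
domains converge to $\mathbb R^d$ or a half-space, the values $\beta$ converge,
the solutions converge locally uniformly, and the biases converge weak-$*$. After
even reflection in the half-space case, the limit contradicts the result on
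$\mathbb R^d$. This fixes $D$, and then $\tau$. The same argument with
$D',\Lambda\to\infty$ proves (b).
\end{proof}

\subsection{Weak control at a phase singularity}

Call $(x,t)$ \emph{singular} for a solution if
\[
u_0\le u(x,t)\le0\qquad\text{and}\qquad|v(x,t)|\le3a .
\]
This rectangle lies inside the cycle traced by an action potential. Singular
points are our version of the phase singularities at spiral
cores~\cite{Winfree}.

\begin{lemma}\label{capture}
Let $(x,t)$ be singular for a solution with $|A|\le a$, where $t\ge2t_0$ and
$\osc_{B_{4D'}(x)}v(\cdot,t)\le a/4$. The control can be changed on
$[t-\sigma-\tau,t]$, keeping $|A|\le12a$, so that at time $t$ there are seeds of
opposite signs at two distinct nodes in $B_{4D'}(x)$.
\end{lemma}

\begin{proof}
Whatever control is used on this interval, $|v|\le4a$ in $B_{4D'}(x)$. For the
given solution, $|I|\le5a$ there. If $u(\cdot,t-\sigma)\ge3a$ on $B_D(x)$,
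Lemma~\ref{local}(a) with $\beta=-5a$ would give $u(x,t)>0$. If
$u(\cdot,t-\sigma)\le-3a$ on $B_D(x)$, its mirror image would give $u(x,t)<u_0$.
So at time $t-\sigma$ the set $B_D(x)$ contains a point with $u<3a$ and a point
with $u>-3a$.

Take any point of $\Omega$ at distance $3D'$ from $x$. According to the sign of
$u$ there, pair it with one of these two points. We obtain $y_\pm$ with
\[
|y_+-y_-|\ge2D',\qquad u(y_+,t-\sigma)\ge-3a,\qquad u(y_-,t-\sigma)\le3a .
\]
On $[t-\sigma-\tau,t]$ use instead $A=\pm12a$ on $B_{D'}(y_\pm)$ and $A=0$
elsewhere. Near $y_+$ the new bias is at least $8a$. By Lemma~\ref{local}(b),
the new solution is at least $-3a-a^2\ge\zeta_0(8a)+a^2$ on $B_D(y_+)$ at time
$t-\sigma$. By (a), it is at least $1$ on $B_{7\ell}(y_+)$ at time $t$. This
gives a positive seed at a node within $6\ell$ of $y_+$. The argument at $y_-$
is symmetric.
\end{proof}

\subsection{A single pulse}

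\begin{lemma}\label{kick}
From any state, a control of duration $1$ and amplitude $M^2$, supported in
$B_\ell(x_e)$, creates seeds of opposite signs at the points
$x_\pm=x_e\pm(\ell/2,0,\dots)$.
\end{lemma}

\begin{proof}
Take $A=\pm M^2$ on $B_{3r}(x_\pm)$ for $0\le t\le1$. The function
$\psi=-M+t(M+1)\chi(x-x_+)$ is at most $1$, so $F(\psi)\ge-1$. Hence
$\psi_t-\Delta\psi-F(\psi)\le2M+3\le M^2-M'\le I$ on $B_{3r}(x_+)$. Comparison
gives $u\ge1$ on $B_{2r}(x_+)$ at $t=1$. The other sign is symmetric.
\end{proof}

\section{Terminating All Activity}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{quiet} it is enough to reach a quiet state. Apply
Proposition~\ref{smooth} from time $t_0$, with no patterns, with $A=0$ in the
moving phases, and with
\[
\rho=10(D'+n\ell),\qquad \delta=\min\{a/4,\,1/(2R_1)\},\qquad R\ge R_1 .
\]
This gives a \emph{reference solution} with $|A|\le a$ that satisfies (\ref{sm})
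on $[2t_0,H]$. In particular $Y_{R_1}\le Y_R\le1/(2R_1)$. The final control
follows the reference control up to a suitable moment and then departs from it.

We first bound $v$ from below. Suppose $t\ge2t_0+\sigma$ and
$v(y,t)\le v_0-\mu/2$. Lemma~\ref{local}(a) then applies with
$\beta=-v_0+\mu/4$ and gives $u(y,t)\ge u_0$. So $v_t(y,t)\ge\ep\mu/2$.
It follows that
\begin{equation}\label{low}
v\ge v_0-\mu/2\qquad\text{for }t\ge t_2:=2t_0+C/\ep .
\end{equation}
Fix an integer $L>8M'/c_0$ and put $t_3=t_2+(5K^2+1)(2L+2)/\ep<H$. We
distinguish two cases by the behaviour of the reference solution on
$[t_2,t_3]$.

\medskip\noindent
\textbf{Case 1: there is a singular point $(x,t)$, or, in part (ii), $v(x_e,t)=0$
for some $t$.}
Create two seeds by Lemma~\ref{capture} in the first event. In the second, use
Lemma~\ref{kick} at time $t$ and put $x=x_e$. For any bounded time afterwards,
$|v|\le4a$ in $B_\rho(x)$ and $Y_{R_1}\le1/R_1$.

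The set $B_{\rho/2}(x)$ is close to a ball cut by a half-space, or is a ball. So
it contains a loop, for instance the perimeter of a lattice rectangle. As
$d\ge2$, the seeds can be led within it to the two required nodes of the loop,
along paths on which they stay at least $\ell$ from each other and from
$\partial\Omega$. Carry each seed in a spot of its own sign. By
Lemma~\ref{carry} this takes a bounded time. Proposition~\ref{mesh} now leads to
a quiet state.

\medskip\noindent
\textbf{Case 2: otherwise.}
Whenever $|v|\le3a$ we have $u>0$ or $u<u_0$. By (\ref{signs}), $v(x,\cdot)$
crosses the band $[-3a,3a]$ monotonically, at a rate of at least $c_0\ep$. Let
$N(x)$ be its number of zeros in $[t_2,t_3]$.

\emph{Some point has $N\le3$.}
In part (ii), $N(x_e)=0$. In part (i) we use a continuum version of the winding
number argument for excitable automata~\cite{GGH}. The pair $(u,v)$ never equals
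$(u_*,0)$, and $\Omega$ is simply connected. So there is a continuous real phase
\[
\Phi=\arg\big(u-u_*+iv\big)\qquad\text{on }\overline\Omega\times[t_2,t_3].
\]
Let $\Phi^*$ be the least number above $\max\Phi(\cdot,t_2)$ that equals
$-\pi/2$ modulo $2\pi$. Suppose $\Phi$ first reaches $\Phi^*$ at $(x,t)$. Then
$u(x,t)=u_*$, while $u<u_*$ near $x$ at slightly earlier times. But
$F(u_*)-v+A<0$ by (\ref{low}). This contradicts the strong maximum principle, or
Hopf's lemma if $x\in\partial\Omega$. Hence $\Phi<\Phi^*$ throughout.

The zeros of $v$ are the times when $\Phi\in\pi\mathbb Z$. By (\ref{signs}),
$\Phi$ crosses these values only upwards. So $N\le3$ at a point where
$\Phi(\cdot,t_2)$ is largest.

\emph{There is a long interval without crossings.}
Each zero of $v(x,\cdot)$, except possibly the first and last, belongs to a
complete crossing of the band. By (\ref{sm}), each complete crossing forces a
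zero of $v(y,\cdot)$ for every $y\in B_\rho(x)$. So $N(x)\le N(y)+2$ for such
pairs. Following the mesh, we find $N\le2K+3$ at every node. The nodes therefore
have at most $5K^2$ zeros in total, and some open interval of length
$(2L+2)/\ep$ contains none.

Remove $1/\ep$ from each end of it, and call the rest $[t_4,t_4+2L/\ep]$. There
$|v|>3a$ at every node. By (\ref{sm}), either $v\ge2a$ everywhere on this
interval, or $v\le-2a$ everywhere. Correspondingly $I\le-a$ or $I\ge a$. We note
that
\begin{equation}\label{noseed}
\text{no node has a seed with the sign of $I$ during }[t_4,t_4+3L/2\ep].
\end{equation}
Such a seed would persist by Lemma~\ref{carry}. By (\ref{signs}) it would change
$v$ at that node by at least $c_0L/2>2M'$, which is impossible.

\emph{The alternative $v\ge2a$ does not occur.}
Fix a node $z$ and let $\omega(t)=\osc_{B_\rho(z)}u$. Let
$t\in[t_4,t_4+L/\ep]$. If $u\le0$ on $B_D(z)$, the mirror image of
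Lemma~\ref{local}(a) with $\beta=-a$ would produce a negative seed at $z$. So
$u(z,t)\ge-\omega$ by (\ref{noseed}), and $G(u,F(u))\ge c_0-C\omega$ at $z$.

Let $\kappa\ge0$ be a fixed smooth bump of integral one, translated to have its
support in $B_1(z)$. Testing the equation for $u$ against it gives
\[
\frac d{dt}\int\kappa u\le F(u(z))-v(z)+C\omega+2a .
\]
Since $G(u,v)=G(u,F(u))+F(u)-v$, we obtain
\[
\ep^{-1}v_t(z)\ge c_0-C\omega-2a+\frac d{dt}\int\kappa u ,
\]
with $C$ independent of $a$. Integrate over $[t_4,t_4+L/\ep]$ and use the last
bound in (\ref{sm}). Then $v(z)$ increases by at least
$L(c_0-C\delta-2a)-2M\ep>2M'$, which is again impossible.

\emph{If $v\le-2a$, one weak uniform pulse finishes.}
Follow the reference control until $t_4$, and then apply $A=-4a$ for a time
$\tau+\sigma$. Call the new solution $\tilde u$. Fix $y$ and put
$\beta_y=-v(y,t_4)$, so that $2a\le\beta_y\le-v_0+\mu/2$. On $B_{D'}(y)$, during
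this time, the reference bias is at least $\beta_y-3a/2\ge a/2$. The new bias is
at most $\beta_y-7a/2$. We claim that
\begin{equation}\label{below}
\tilde u(y,t_4+\tau)\le\zeta_0(\beta_y-2a).
\end{equation}
If not, Lemma~\ref{local}(b) shows that on $B_D(y)$ the reference solution
satisfies
\[
u(\cdot,t_4+\tau)\ge\zeta_0(\beta_y-2a)-a^2\ge\zeta_0(\beta_y-3a/2)+a^2 .
\]
By Lemma~\ref{local}(a), $u\ge1$ on $B_{7\ell}(y)$ a time $\sigma$ later. This
contradicts (\ref{noseed}).

Thus (\ref{below}) holds at every point. Since $\beta_x\ge\beta_y-a/4$ for
$x\in B_D(y)$, it gives
$\tilde u(\cdot,t_4+\tau)\le\zeta_0(\beta_y-7a/2)-a^2$ on $B_D(y)$. The mirror
image of Lemma~\ref{local}(a) yields
\[
\tilde u(y,t_4+\tau+\sigma)\le\zeta_-(-v_0+\mu/2)+a^2<u_* .
\]
By (\ref{sm}) and (\ref{low}), the state is now quiet.

In both cases the control ends before $t_3+CK/\ep$. It satisfies
$|A|\le12a\le\alpha$, apart from at most one use of Lemma~\ref{kick} in
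part~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The states with $|\nabla u|,|\nabla v|\le C$ form a compact set $\mathcal K$ in
the uniform norm. For each of them, the proof above gives a control of finite
duration, with $|A|\le12a$, that ends in a quiet state. Quietness is an open
condition, so the same control works on a neighbourhood. Hence finitely many
controls $A_1,\dots,A_q$ suffice for all states in a neighbourhood of
$\mathcal K$.

By (\ref{h}), after a fixed waiting time of at least $t_0$, every solution stays
in this neighbourhood, whatever the control. From then on apply a sequence of
these controls, chosen independently and uniformly. Given the past, each ends in
a quiet state with probability at least $1/q$. The probability that none of the
first $j$ does so is at most $(1-1/q)^j$. By Lemma~\ref{quiet}, later controls
cannot undo a success.
\end{proof}

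\section{Discussion}

Define the defibrillation threshold of a medium as the infimum of the amplitudes
with which every state can be brought to rest. Theorem~\ref{main} shows that, for
any smooth simply connected shape $\Omega_0$, the threshold of
$\ep^{-1}\Omega_0$ tends to zero with $\ep$. By Lemma~\ref{quiet}, the amplitude
needed to excite the resting medium does not. For general shapes the only strong
stimulus is one local pulse. Its size does not depend on the number of spirals,
the number of obstacles or the volume of the medium.

For this model, that answers the low-amplitude form of the question raised in
Ref.~\cite{review}. Wave breaks caused by the control cannot defeat the scheme,
because Lemma~\ref{carry} allows arbitrary activity around each seed. The final
pulse leaves no excited tissue from which turbulence could restart.

The scheme also has drawbacks. The result is asymptotic, and we have not computed
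$\ep_0$ or $\Lambda$. It bounds the amplitude, and hence the power per unit
volume, but the control lasts many recovery times and we claim no saving in total
energy. The weak signal must reach the whole medium with spatial resolution. The
waiting time of the state-independent signal is not estimated. Obstacles must be
smooth on a scale much larger than the front width, although this scale does not
grow with the wavelength. The smoothing argument uses the linear coupling of $u$
and $v$, so the Panfilov and ionic models are not covered.

Finally, we expect that the pulse in part (ii) cannot be omitted, since a wave
circling a large obstacle need not have any phase singularity. We have not proved
a lower bound on the amplitude in that situation.

\end{document}
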